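\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\F}{\mathbb F}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\barh}{\overline h}

\title{Hashing for Counting Distinct Elements\\ in Optimal Space and Constant Time, with High Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting distinct elements is the basic example of hash-based estimation in a data stream. For constant error probability, the algorithm of Kane, Nelson, and Woodruff is optimal in both space and update time. For error probability $1/\poly(n)$, where $n$ is the universe size, one has had to choose. The space-optimal algorithms spend at least logarithmic time per element, and the constant-time algorithms use hash tables of polynomial size.

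We obtain both at once. For every $\eps$, we maintain a $(1\pm\eps)$-approximation with high probability, using the optimal $O(\eps^{-2}\log n)$ bits and constant worst-case time per element. The main step adapts an argument of Aamand, Bercea, Houen, Klausen, and Thorup, which turns upper-tail bounds into two-sided concentration by singling out the last table lookup. We show that very weak upper-tail bounds suffice. We then supply them in constant time and a constant number of words, using a hash function that answers with a delay.
\end{abstract}

\tableofcontents

\section{Introduction}

A stream of keys from a universe $[n]$ passes by, and we want to know the number $F_0$ of distinct keys within a factor $1\pm\eps$. An algorithm for this task is judged by its memory, its time per key, and its error probability. The time per key decides whether it can keep up with the stream. The error probability decides whether we can afford a union bound over many queries or many streams. This suggests the following goal.
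\begin{center}
\emph{Count distinct elements with high probability, in optimal space and constant time per key.}
\end{center}
Any two of these three requirements could be met before. We meet all three.

\subsection{Space, Time, and Error Probability}

The problem goes back to Flajolet and Martin~\cite{FM85}. Building on~\cite{BJKST02}, Kane, Nelson, and Woodruff~\cite{KNW10} gave an algorithm with $O(\eps^{-2}+\log n)$ bits and constant worst-case update time. Both bounds are optimal, but the algorithm succeeds only with probability $2/3$. Taking the median of $\Theta(\log n)$ copies lowers the error probability to $1/\poly(n)$, and multiplies both space and time by $\log n$.

\paragraph{Optimal Space.}
For error probability $1/\poly(n)$, Jayram and Woodruff~\cite{JW13} proved that $\Omega(\eps^{-2}\log n)$ bits are needed, as long as this quantity is at most $n^{1-\Omega(1)}$. B{\l}asiok~\cite{Bla20} matched the bound with update time $\poly(\log n)$. He also noted that time $O(\log n)$ is possible with $O(\log n\log\log n)$ extra bits. Karayel~\cite{Kar23} made the space-optimal sketch mergeable. These algorithms save space by correlating the repetitions, but they still run every repetition on every key.

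\paragraph{Fast Updates.}
Aamand et al.~\cite{ADKKRT22} removed the repetitions by using one strongly concentrated hash function. They get constant time, but store $\Theta(\eps^{-2}\log n)$ full hash values and tabulation tables of size $n^{\Omega(1)}$. Ben-Eliezer et al.~\cite{BJWY22} avoid the tables by evaluating a polynomial on batches of keys. Table~\ref{tab:past} summarizes the bounds.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
& Space in bits & Update time\\
\midrule
\cite{KNW10} with repetitions & $O(\eps^{-2}\log n+\log^2 n)$ & $O(\log n)$\\
\cite{Bla20} & $O(\eps^{-2}\log n)$ & $\poly(\log n)$\\
\cite{Kar23} & $O(\eps^{-2}\log n)$ & $O(\eps^{-2}\log n)$\\
\cite{BJWY22} & $O(\eps^{-2}\log^2 n)$ & $\poly(\log\log n)$\\
\cite{ADKKRT22} & $O(\eps^{-2}\log^2 n)+n^{\Omega(1)}$ & $O(1)$\\
Theorem~\ref{thm:main} & $O(\eps^{-2}\log n)$ & $O(1)$\\
\bottomrule
\end{tabular}
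\caption{Counting distinct elements with error probability $1/\poly(n)$.}
\label{tab:past}
\end{table}

\paragraph{Our Technical Contribution.}
We close the gap between these two lines of work.

\begin{theorem}\label{thm:main}
For every constant $c\ge1$ there is a word RAM algorithm with the following guarantee. Given $n$ and $\eps\in(0,1)$, it uses $O(\eps^{-2}\log n)$ bits, processes each key in $O(1)$ worst-case time, and answers a query in $O(\log n)$ time. On any fixed stream of at most $n^c$ keys and queries, with probability at least $1-n^{-c}$, every answer is within a factor $1\pm\eps$ of the current $F_0$. The set-up time is $O(\eps^{-2}\log n)+\poly(\log n)$.
\end{theorem}

The space bound includes the hash functions, all tables, and all scratch space. For constant $\eps$, the whole algorithm therefore lives in $O(1)$ words. To our knowledge, no earlier space-optimal algorithm had update time $o(\log n)$, and no earlier constant-time algorithm had space $n^{o(1)}$.

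The theorem concerns error probability $1/\poly(n)$. We do not claim optimal space for error probabilities between this and a constant, and we make no attempt to keep the constant factors practical.

\subsection{Two-Sided Bounds from Upper Tails}

Our starting point is the lower-tail bound for Tornado Tabulation by Aamand, Bercea, Houen, Klausen, and Thorup~\cite{ABHKT24}. They split the hash function into its last table and the rest, and group the keys by the table entry they read. If the rest is fixed, the groups are independent and the mean is unchanged. If the last table is fixed, an upper-tail bound shows that few groups are large. A short linking argument carries the second fact into the first experiment, where it controls the conditional variance.

We use this plan under much tighter resources. In~\cite{ABHKT24}, the rest of the hash function is a tabulation scheme with Poisson-like upper tails. We cannot afford its tables. All we will know is that groups rarely exceed their mean by a \emph{polynomial} factor. This is enough if each entry of the last table holds a pairwise independent function, in the spirit of~\cite{DM90}, rather than a single value. The pairwise independence controls the variance, and the upper-tail bound only has to cap the influence of one group.

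\subsection{Relationship to Highly Independent Hashing}

It is tempting to feed a single sketch with a $\Theta(\log n)$-independent hash function. By Siegel's lower bound~\cite{Sie04}, such a function needs space $n^{\Omega(1)}$ to be evaluated in constant time. The small families with strong concentration in~\cite{CRSW13,MRRR14} use $\Theta(\log n\log\log n)$ bits and superconstant time, so they exceed both of our budgets.

A streaming algorithm, however, does not need a hash value at once. Batching has been used for this reason in~\cite{BJWY22,AY20}. In $O(1)$ words there is no room for a batch of keys, so we use a pipeline in which the keys shrink as they advance. The hash value is a finite field norm. As in~\cite{AGHP92}, its randomness comes from Weil's bound.

\subsection{Roadmap of the Paper}
Section~\ref{sec:prelim} fixes the model and lists the results we use. Section~\ref{sec:tech} states our two technical theorems and explains the analysis. The remaining sections contain the proofs.

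\section{Preliminaries: Model and Tools}\label{sec:prelim}

Logarithms are binary and $w=\lceil\log n\rceil$. Words have $\Theta(w)$ bits. Addition, subtraction, multiplication, integer division, shifts, Boolean operations, and drawing a random word take constant time. The same then holds for integers of $O(w)$ bits. The algorithm aborts if it is about to exceed its time or space bound, and we count this as an error.

\medskip\noindent\textbf{Conventions.}
It suffices to obtain relative error $O(\eps)$. We may assume that $n$ is large, that $\eps$ is below a small constant, and that
\[K=w/\eps^2\]
is a power of two. Our space budget is $O(K)$ bits. We also assume $K\le n$, since otherwise a bit vector solves the problem exactly.

Let $c_0\ge2$ be the absolute constant from Lemma~\ref{lem:slow}, and put $\gamma=1/(40c_0)$ and $c_1=1000c_0$. Let $C$ be a constant that is large in terms of these and $c$. An event holds \emph{whp} if it fails with probability at most $n^{-c'}$, where $c'$ can be made as large as we like by increasing $C$ and the hidden constants. We say that we are in the \emph{high-accuracy case} if $\eps\le w^{-\gamma}$. In that case $K\le\eps^{-2-1/\gamma}$, so
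\begin{equation}\label{eq:slack}
1/\eps\ge K^{\gamma/2}.
\end{equation}

\medskip\noindent\textbf{Data Structures.}
We use the following known results.
\begin{enumerate}
\item \emph{Multiply-add-shift}~\cite{Die96}. For uniform $a,a'\in[2^{\ell+m}]$, the map $z\mapsto\lfloor((az+a')\bmod 2^{\ell+m})/2^\ell\rfloor$ is pairwise independent and uniform from $[2^\ell]$ to $[2^m]$. Adding $2^\ell$ to $a'$ shifts all its values cyclically by one.
\item \emph{Word parallelism}~\cite{FW93}. In constant time we can find the highest or lowest set bit of a word, and compare all fields of a word with a number. If the fields are wide enough, we can also count the successful comparisons.
\item \emph{Variable-length arrays}~\cite{BB08}, as used in~\cite{KNW10}. An array of $m$ strings of at most $w$ bits can be kept in $O(m+\text{total length})$ bits, with reads and writes in constant worst-case time.
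\item \emph{Dynamic fusion trees}~\cite{PT14}. A set of $w^{O(1)}$ words can be kept deterministically in linear space, with constant-time insertion and predecessor search.
\item \emph{Rotated tries}~\cite{Kus22}. There is a linear-space dictionary for $m$ keys and values of $O(\log m)$ bits in which each operation takes constant time, except with probability $O(m^{-\sqrt m})$.
\end{enumerate}

\noindent\textbf{Two Inequalities.}
Suppose a martingale has increments bounded by $M$ and conditional variances summing to at most $V$. Freedman's inequality~\cite{Fre75} says that it moves by $s$ or more with probability at most $2\exp(-s^2/(2V+2Ms/3))$.

Let $\chi$ be a multiplicative character of $\F_q$ of order $m>1$. Let $f$ be a monic polynomial with $k$ distinct roots that is not an $m$-th power. Weil's bound~\cite[Theorem 5.41]{LN97} says that $|\sum_{b\in\F_q}\chi(f(b))|\le(k-1)\sqrt q$.

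\section{Technical Contribution}\label{sec:tech}

\subsection{Delayed Fingerprints}

In Section~\ref{sec:finger} we fix a prime power $q$ with $n^C\le q\le n^{O(C)}$. Put $q_r=q^{1/4^r}$, and let $r^*$ be the largest $r$ with $q_r\ge K^{c_1}$. Then
\begin{equation}\label{eq:rstar}
K^{c_1}\le q_{r^*}<K^{4c_1},\qquad 4^{r^*}=\frac{\log q}{\log q_{r^*}}=\Theta\Big(\frac w{\log K}\Big),\qquad 4^{r^*}\ge\frac{C}{4c_1}.
\end{equation}

\begin{theorem}\label{thm:finger}
A random seed of $O(w)$ bits defines fingerprints $\varphi_r:[n]\to\{0,1\}^{\ell_r}$ for $2\le r\le r^*$, where $\log q_r\le\ell_r=O(\log q_r)=O(w/4^r)$, with the following properties.
\begin{enumerate}
\item[(a)] For any set $S$ of at most $q_r^{1/5}$ keys, whp $|S|-|\varphi_r(S)|\le4^r$.
\item[(b)] From $\varphi_{r^*}(x)$ we can compute in constant time a string $\psi(x)$ of at least $(\log q_{r^*})/5$ bits. For any $k\le4^{r^*}/4$ distinct keys $x_i$ and any sets $I_i$ of strings, of densities $\delta_i$,
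\[\Pr[\psi(x_i)\in I_i\text{ for all }i]\le2\prod_{i}(2\delta_i).\]
\item[(c)] For each $r$ there is a pipeline of $O(w)$ bits that can be started in constant time. In each step it takes a key or a blank, works for constant time, and emits a fingerprint or a blank. The fingerprint $\varphi_r(x)$ is emitted $O(2^r)$ steps after $x$ arrives. This delay depends only on the arrival time modulo $2^r$.
\end{enumerate}
\end{theorem}

All the probability bounds here are one-sided. Moreover, (b) covers only $O(w/\log K)$ keys. By itself it can certify an error probability $1/\poly(n)$ only for deviations that are polynomial in $K$.

\subsection{The Hash Function}

Let $A$ be the largest power of two with $A\le K/\log K$, and let $J=\lceil\log(2q_{r^*}^{1/10})\rceil=O(\log K)$. We draw two independent seeds. The first gives $z(x)=\varphi_{r^*}(x)$. The second gives $\psi(x)$, from which we cut
\[\barh(x)=(\alpha(x),\beta(x))\in[A]\times[2^J].\]
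There are enough bits for this, by \eqref{eq:rstar}.

The \emph{last table} has $A$ independent entries. Entry $\alpha$ holds two independent multiply-add-shift functions $u_\alpha$ and $v_\alpha$, with ranges $[K]$ and $[2^J]$. An entry takes $O(\log K)$ bits, so the table takes $O(K)$ bits. For a key $x$ with $\alpha=\alpha(x)$, the \emph{bucket} is $u_\alpha(z(x))$. The \emph{level} is the number of leading zeros in the $J$-bit string $v_\alpha(z(x))\oplus\beta(x)$.

For a set $S$ of keys, let $Y_j$ be the number of buckets that receive a key of level at least $j$. This is the statistic behind the sketches of~\cite{BJKST02,KNW10}. Our hash function concentrates it well enough that no repetitions are needed.

\begin{theorem}\label{thm:conc}
Assume the high-accuracy case. Let $|S|\le2^J$ and $0\le j\le J$, and suppose that $\mu=|S|2^{-j}\le4K$. Put $\nu=K$ if $j>0$ and $\nu=\mu$ if $j=0$. If $M=\eps\nu/w$ is at least $K^{\gamma/5}$, then whp
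\[Y_j=K(1-e^{-\mu/K})\pm O(\eps\nu).\]
\end{theorem}

For $j>0$ we have $M=1/\eps$, so the condition on $M$ follows from \eqref{eq:slack}.

\subsection{High-Level Analysis}

Call a key \emph{selected} if its level is at least $j$. Let $S_\alpha$ be the \emph{group} of keys with $\alpha(x)=\alpha$, and let $X_\alpha$ be the set of its selected keys. Following~\cite{ABHKT24}, we reveal the randomness in two different orders.

\begin{description}
\item[Experiment 1.] Fix $\barh$ and leave the last table random. The groups are then independent. The conditional means $m_\alpha=|S_\alpha|2^{-j}$ add up to exactly $\mu$, whatever $\barh$ is. However, $m_\alpha$ or $|X_\alpha|$ could be large, and then one table entry would have too much influence.
\item[Experiment 2.] Fix the last table and leave $\barh$ random. A typical $X_\alpha$ has $O(\log K)$ keys, which is polynomially smaller than $M$. So even Theorem~\ref{thm:finger}(b) can show that the sets $X_\alpha$ of size $\Omega(M)$ hold few keys in total.
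\item[Linking the Experiments.] A group with large $m_\alpha$ usually has large $X_\alpha$. Hence the bound from Experiment 2 also applies to the conditional means. We can then discard all large groups and use Freedman's inequality in Experiment 1.
\end{description}

\subsection{Roadmap of the Technical Part}
Section~\ref{sec:conc} proves Theorem~\ref{thm:conc} and turns it into a sketch. Section~\ref{sec:finger} proves Theorem~\ref{thm:finger}. In the high-accuracy case, the sketch covers $F_0$ from about $K/\log K$ up to a large power of $K$. Section~\ref{sec:ranges} handles smaller and larger counts, as well as the case of low accuracy. Section~\ref{sec:main} puts the pieces together.

\section{Proof of Theorem~\ref{thm:conc}}\label{sec:conc}

Fix the first seed, and keep only one key of $S$ for each value of $z$. By Theorem~\ref{thm:finger}(a), whp this removes $O(w)$ keys. That changes $Y_j$ and $\mu$ by less than $\eps\nu=Mw$. So we may assume that $z$ is injective on $S$, leaving $\nu$ and $M$ as they were. Note that $\mu\le4\nu$ and $\nu\le4K$. Define
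\[H=\sum_{\alpha:\ |X_\alpha|>M/4}|X_\alpha|\qquad\text{and}\qquad \overline H=\sum_{\alpha:\ m_\alpha>M/2}m_\alpha .\]

\subsection{Experiment 2: Few Keys in Large Groups}

\begin{lemma}\label{lem:exp2}
For every fixed last table, whp $H<\eps\nu$.
\end{lemma}
\begin{proof}
Let $D=\lceil15/\gamma\rceil$ and $k=\lfloor4^{r^*}/(4D)\rfloor\ge4^{r^*}/(8D)$. A \emph{witness} is a sequence of $k$ ordered $D$-tuples of keys, with all $kD$ keys distinct, such that each tuple lies inside a single set $X_\alpha$.

With $z$ and the table fixed, the event $x\in X_\alpha$ says that $\psi(x)$ lies in a fixed set of density $2^{-j}/A$. By Theorem~\ref{thm:finger}(b), the expected number of witnesses is at most
\[A^k\,|S|^{kD}\cdot2\,(2\cdot2^{-j}/A)^{kD}\le2\big(K(16\log K)^D\big)^k .\]

Suppose $H\ge\eps\nu$, and build a witness one tuple at a time. At each step, some set $X_\alpha$ counted in $H$ has at least $M/8$ unused keys. Otherwise at least half of each such set is used, and then $H\le2kD=O(w)$, contradicting $H\ge Mw$. So there are at least $(M/16)^{kD}$ witnesses.

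Since $M^D\ge K^3$, Markov's inequality gives
\[\Pr[H\ge\eps\nu]\le2\big(K(256\log K)^D/M^D\big)^k\le2K^{-k}\le2q^{-1/(32c_1D)},\]
where the last step uses \eqref{eq:rstar}.
\end{proof}

\subsection{Linking the Experiments}

Given $\barh$, the keys of a group are selected pairwise independently, so $\Var[|X_\alpha|]\le m_\alpha$. The next lemma is our version of the linking lemma in~\cite{ABHKT24}.

\begin{lemma}\label{lem:link}
$\Pr[\overline H\ge4\eps\nu]\le2\Pr[H\ge\eps\nu]$.
\end{lemma}
\begin{proof}
Fix $\barh$ with $\overline H\ge4\eps\nu$. Say that a group counted in $\overline H$ \emph{fails} if $|X_\alpha|<m_\alpha/2$. By Chebyshev's inequality, this has probability at most $4/m_\alpha\le8/M$. By Markov's inequality, with probability at least $1-16/M\ge1/2$, the failing groups account for at most half of $\overline H$. Each of the others has $|X_\alpha|\ge m_\alpha/2>M/4$, so then $H\ge\overline H/4\ge\eps\nu$. Averaging over $\barh$ proves the lemma.
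\end{proof}

\subsection{Experiment 1: The Remaining Groups}

Fix $\barh$ with $\overline H<4\eps\nu$. Call $\alpha$ \emph{regular} if $m_\alpha\le M/2$. Let $B_\alpha$ be the set of buckets of the keys in $X_\alpha$ if $\alpha$ is regular and $|X_\alpha|\le M$. Otherwise let $B_\alpha=\emptyset$. Put $Y'=|\bigcup_\alpha B_\alpha|$.

A discarded group is either counted in $H$, or it is irregular and has $|X_\alpha|\le M/4<m_\alpha$. Hence
\begin{equation}\label{eq:discard}
0\le Y_j-Y'\le H+\overline H .
\end{equation}

We need two estimates for a regular $\alpha$. Let $P_\alpha$ be the number of pairs in $X_\alpha$ that share a bucket. Then
\begin{equation}\label{eq:moments}
\E[P_\alpha]\le\frac{m_\alpha^2}K\le\frac{m_\alpha M}{K}
\qquad\text{and}\qquad
\E\big[|X_\alpha|^2\cdot[\,|X_\alpha|>M]\big]\le4m_\alpha\cdot[j>0].
\end{equation}
The first follows from pairwise independence. For the second, $|X_\alpha|>M\ge2m_\alpha$ implies $|X_\alpha|\le2(|X_\alpha|-m_\alpha)$. So the left side is at most $4\Var[|X_\alpha|]$, and this variance is zero when $j=0$.

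\begin{lemma}\label{lem:mean}
$\E[Y']=K(1-e^{-\mu/K})\pm O(\eps\nu)$.
\end{lemma}
\begin{proof}
A cyclic shift of $u_\alpha$ preserves its distribution and does not change $X_\alpha$. So every bucket lies in $B_\alpha$ with the same probability $\pi_\alpha=\E[|B_\alpha|]/K\le m_\alpha/K$.

For regular $\alpha$, \eqref{eq:moments} gives
\[0\le m_\alpha-K\pi_\alpha\le m_\alpha M/K+(4m_\alpha/M)\cdot[j>0].\]
Now $\mu M/K\le4M=O(\eps\nu)$, and $\mu/M=\eps\mu$ when $j>0$. The irregular groups contribute $\overline H$. Summing over $\alpha$, we get $K\sum_\alpha\pi_\alpha=\mu-O(\eps\nu)$.

Also $K\sum_\alpha\pi_\alpha^2\le\mu M/K=O(\eps\nu)$. The groups are independent, so
\[\E[K-Y']=K\prod_\alpha(1-\pi_\alpha)=Ke^{-\mu/K}\pm O(\eps\nu).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:mart}
Whp $Y'=\E[Y']\pm O(\eps\nu)$.
\end{lemma}
\begin{proof}
Reveal the table entries in order, and consider the Doob martingale of $K-Y'$. Let $U$ be the set of buckets outside $\bigcup_{\alpha'<\alpha}B_{\alpha'}$, and let $L=|B_\alpha\cap U|$. The increment at step $\alpha$ is
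\[-(L-\E[L])\prod_{\alpha'>\alpha}(1-\pi_{\alpha'}).\]
It is bounded by $M$, and its conditional variance is at most $\Var[L]$. It vanishes unless $\alpha$ is regular.

Let $W$ be the number of keys in $X_\alpha$ whose bucket is in $U$. This is a sum of pairwise independent indicators. If $j>0$, then $\Var[W]\le m_\alpha$. If $j=0$, then at most $\mu$ buckets lie outside $U$, so $\Var[W]\le m_\alpha\mu/K$. In both cases $\Var[W]\le m_\alpha\nu/K$.

If $|X_\alpha|\le M$, then $0\le W-L\le\min\{M,P_\alpha\}$. Otherwise $0\le W-L\le|X_\alpha|$. By \eqref{eq:moments},
\[\E[(W-L)^2]\le m_\alpha M^2/K+4m_\alpha\cdot[j>0]=O(m_\alpha\nu/K),\]
since $M^2=\nu^2/(wK)\le4\nu$.

Thus $\Var[L]=O(m_\alpha\nu/K)$. The conditional variances sum to $O(\nu^2/K)=O(\eps^2\nu^2/w)$, and the increments are at most $\eps\nu/w$. By Freedman's inequality, for $\lambda\ge1$, a deviation of $\lambda\eps\nu$ has probability at most $2\exp(-\Omega(\lambda w))$.
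\end{proof}

By Lemmas~\ref{lem:exp2} and~\ref{lem:link}, whp $H+\overline H<5\eps\nu$. Theorem~\ref{thm:conc} now follows from \eqref{eq:discard} and Lemmas~\ref{lem:mean} and~\ref{lem:mart}.\qed

\subsection{Maintaining the Sketch}

\begin{corollary}\label{cor:middle}
In the high-accuracy case there is a sketch with $O(K)$ bits, constant update time, and query time $O(w)$. Whp it does not abort while $F_0\le2^J$, and it returns $(1\pm O(\eps))F_0$ whenever $2K^{\gamma/5}w/\eps\le F_0\le2^J$.
\end{corollary}
\begin{proof}
We use the offset representation of~\cite{KNW10}. The two pipelines run in lockstep. Let $S$ be the set of keys they have emitted so far, and put $\mu_j=|S|2^{-j}$. The set $S$ depends only on the stream, and it misses $O(\sqrt w)$ keys. We assume that Theorem~\ref{thm:conc} holds at all times and for all $j$ to which it applies. Since $Y_j$ is non-increasing in $j$, it follows that
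\begin{equation}\label{eq:full}
\mu_j\ge K\ \Longrightarrow\ Y_j>K/2 .
\end{equation}

\emph{Updates.} The \emph{value} of a bucket is one plus its highest level, or zero if it is empty. We keep a base $j_0$, initially $0$, and store $\max\{\text{value}-j_0,0\}$ in binary in a variable-length array. We also keep $Y_{j_0}$ and a histogram of the values above $j_0$.

Time is divided into sweeps of $K$ updates. At the start of a sweep, we increment $j_0$ if $Y_{j_0}>K/2$. Each update in the sweep converts one bucket to the current base, and a pointer records how far the conversion has come. All of this takes constant time per update.

\emph{Space.} We claim that $|S|\le2K2^{j_0}$ always holds. A sweep adds at most $K$ keys. If it starts with $|S|<K2^{j_0}$, the claim is preserved. If not, then $j_0$ is incremented by \eqref{eq:full}, and again the claim is preserved. Hence $Y_{j_0+i}\le2K2^{-i}+O(\eps K)$ for $i\ge1$. The array therefore takes
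\[O\Big(K+\sum_{i:\ 2^i\le J}Y_{j_0+2^i}\Big)=O(K+\eps K\log J)=O(K)\]
bits, by \eqref{eq:slack}.

\emph{Queries.} Let $j$ be the least index with $Y_j\le K/2$. Each $Y_i$ only grows with time, so $j\ge j_0$, and we find $j$ and $Y_j$ from the histogram. We return $-2^jK\ln(1-Y_j/K)$, evaluated with $O(\log(1/\eps))$ terms of the power series.

By \eqref{eq:full}, $\mu_j<K$. If $j>0$, then $Y_{j-1}>K/2$ forces $\mu_{j-1}\ge K/2$. So in all cases $\nu=O(\mu_j)$. The function $y\mapsto-K\ln(1-y/K)$ has bounded derivative on $[0,0.7K]$, and hence the answer is $(1\pm O(\eps))|S|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:finger}}\label{sec:finger}

\subsection{The Field and Its Norms}

Let $\kappa=\lceil\log w\rceil$. Choose a prime $p\equiv1\pmod4$ between $4^\kappa$ and $2\cdot4^\kappa$, and a quadratic non-residue $\xi$ modulo $p$. Let $d$ be the least power of $4$ with $q=p^d\ge n^C$. Then $d=O(w/\log w)\le2^\kappa$.

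The polynomial $t^d-\xi$ is irreducible~\cite[Theorem 3.75]{LN97}, so $\F_q=\F_p[t]/(t^d-\xi)$. For $s$ dividing $d$, the polynomials in $t^s$ form a subfield. For $s=4^r$ this is $\F_{q_r}$, of degree $d_r=d/4^r$. Write $N_r$ for the norm from $\F_q$ to $\F_{q_r}$.

For $s<d$ and $y\in\F_p[t^s]$, let $\bar y$ be the result of replacing $t^s$ by $-t^s$. Then $y\bar y$ is the norm of $y$ to $\F_p[t^{2s}]$. So $N_r$ is computed by $2r$ such steps, which is Graeffe's root squaring.

\medskip\noindent\textbf{Arithmetic.}
We store coefficients in \emph{slots} of $\sigma=32\kappa$ bits. That is, we evaluate polynomials at $R=2^\sigma$, which gives integers of $O(w)$ bits. To multiply in $\F_q$, we multiply the integers and add $\xi$ times the upper $d$ slots to the lower $d$ slots. Each slot is then below $2^{7\kappa+4}$. Multiplying by $\lceil2^{10\kappa}/p\rceil$, shifting, and masking gives all quotients by $p$ at once, and hence all remainders. So a product takes constant time.

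We identify a key with a field element by cutting it into $\kappa$-bit digits. With $32$ masks, each picking every $32$nd digit, we move the digits to separate slots in constant time. The top slot remains zero.

\medskip\noindent\textbf{The Fingerprint.}
The seed is a uniform $b\in\F_q$ with nonzero top coefficient. Thus $x+b\ne0$ for every key $x$. The element $N_r(x+b)$ occupies the slots $4^ri$ for $0\le i<d_r$. We define $\varphi_r(x)$ as this integer modulo $R^{d_r+1}-1$.

The reduction moves slot $4^ri$ to slot $4^ri\bmod(d_r+1)$. These slots are distinct because $d_r+1$ is odd. So $\varphi_r(x)$ is an injective, nonzero encoding of $N_r(x+b)$ in $\ell_r=(d_r+1)\sigma$ bits.

\subsection{Upper Bounds on Probabilities}

\begin{lemma}\label{lem:weil}
Let $m=q_r-1$ and $k\le4^r/4$. For distinct keys $x_1,\dots,x_k$ and any $y_1,\dots,y_k\in\F_{q_r}^*$,
\[\Pr[N_r(x_i+b)=y_i\text{ for all }i]\le2m^{-k}.\]
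\end{lemma}
\begin{proof}
First let $b$ be uniform in $\F_q$. Let $\eta$ generate the characters of $\F_{q_r}^*$. The norm is surjective, so $\chi=\eta\circ N_r$ has order $m$. With $\chi(0)=0$, we have
\[[N_r(u)=y]=\frac1m\sum_{e=1}^m\chi(u)^e\eta(y)^{-e}.\]
Multiply these identities for $i=1,\dots,k$ and average over $b$.

The term with all $e_i=m$ contributes at most $m^{-k}$. In every other term, $\prod_i(b+x_i)^{e_i}$ is not an $m$-th power as a polynomial in $b$. By Weil's bound, such a term contributes at most $m^{-k}kq^{-1/2}$. The total is at most $m^{-k}+kq^{-1/2}=(1+o(1))m^{-k}$, because $m^k\le q^{1/4}$. Conditioning on a nonzero top coefficient costs a factor $p/(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finger}(a)]
Let $k=4^r/8$. If $|S|-|\varphi_r(S)|\ge k$, then there is a forest of $k$ edges on $S$ in which adjacent keys have equal fingerprints. A fixed forest with $v\le2k$ vertices has $v-k$ components. By Lemma~\ref{lem:weil}, it has this property with probability at most $m^{v-k}\cdot2m^{-v}=2m^{-k}$. There are at most $|S|^{2k}\le q_r^{2k/5}$ forests. The total probability is at most $2q_r^{-k/2}=2q^{-1/16}$.
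\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finger}(b)]
Let $r=r^*$. Since $q_r\ge w^{c_1}$ and $p<8w^2$, the number $d_r$ is a multiple of $64$. One slot of $\varphi_r(x)$ is unused, at a known position. Take $d_r/2$ consecutive used slots and keep the low $\kappa$ bits of each. Cut the result into $32$ pieces of equal length, shift piece $i$ by $i\kappa$ bits for $0\le i<32$, and superimpose the pieces. This gives a string $\psi(x)$ of $\kappa d_r/2\ge(\log q_r)/5$ bits.

For a uniform element of $\F_p$, each pattern of the low $\kappa$ bits has probability at most $2^{-\kappa}(1+2^{-\kappa})$. Recall that $d_r\le2^\kappa$. So for a uniform element of $\F_{q_r}^*$, each string has at most $e^{1/2}q_r/(q_r-1)\le2$ times its uniform probability. Now sum Lemma~\ref{lem:weil} over all $(y_1,\dots,y_k)$ whose strings lie in $I_1,\dots,I_k$.
\end{proof}

\subsection{The Pipeline}

After $2i$ squaring steps, a key uses only one slot in $4^i$. We fill the gaps with other keys. Let $E_i$ be the set of the $2^i$ numbers below $4^i$ whose base-$4$ digits are all $0$ or $1$. Adding two of them produces no carries. Hence, for $e,e',e''\in E_i$,
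\begin{equation}\label{eq:apfree}
e+e'<4^i,\qquad\text{and}\qquad e+e'=2e''\ \Longrightarrow\ e=e'=e''.
\end{equation}
A \emph{stage-$i$ packet} is a sum $\sum_{e\in E_i}t^ey_e$ with all $y_e\in\F_{q_i}$. Its summands occupy disjoint slots.

\begin{lemma}\label{lem:packet}
From a stage-$i$ packet we can compute $\sum_{e\in E_i}t^{4e}y_e'$ in constant time, where $y'_e$ is the norm of $y_e$ to $\F_{q_{i+1}}$.
\end{lemma}
\begin{proof}
Let $s=4^i$. Negating the slots $h$ with $\lfloor h/s\rfloor$ odd gives $\sum_et^e\bar y_e$. Multiplying by the original packet gives $\sum_{e,e'}t^{e+e'}y_e\bar y_{e'}$. The term $(e,e')$ lies in the slots congruent to $e+e'$ modulo $s$. This remains true after reduction modulo $t^d-\xi$, as $s$ divides $d$.

We keep only the slots whose residue modulo $s$ is in $2E_i$. By \eqref{eq:apfree}, what is left is $\sum_et^{2e}y_e\bar y_e$. A second step, with $2s$ in place of $s$ and $2E_i$ in place of $E_i$, gives the result.

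It remains to produce the masks. One period of a mask is either a run of ones or a prefix of a precomputed mask for $E_{r^*}$, $2E_{r^*}$, or $4E_{r^*}$. We repeat it with period $s'$ by multiplying with $(R^d-1)/(R^{s'}-1)$. This takes constant time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finger}(c)]
We keep one packet for each stage $1,\dots,r$, initially zero. A zero entry represents a blank, and its norm is again zero. Note that $E_{i+1}=4E_i+\{0,1\}$. So two outputs of Lemma~\ref{lem:packet}, one of them multiplied by $t$, add up to a stage-$(i+1)$ packet.

The \emph{job} of stage $i<r$ takes the stage-$i$ packet, leaving zero behind, and applies Lemma~\ref{lem:packet}. It adds the result to the stage-$(i+1)$ packet, multiplied alternately by $1$ and by $t$. The job of stage $r$ moves its packet to an output register.

In step $\tau$ we run the job of stage $0$ on $x+b$, or on zero if the input is blank. We then run the job of the stage $i\ge1$ with $\tau\equiv2^{i-1}\pmod{2^i}$, provided $i\le r$. Exactly two jobs of stage $i-1$ occur between consecutive jobs of stage $i$, so no entries overlap.

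The output register is refilled every $2^r$ steps. In each step we extract one of its $2^r$ entries with a shift and a mask, and reduce it modulo $R^{d_r+1}-1$. The next offset $e\in E_r$ is found by filling the unused bit positions of $e$ with ones, adding one, and masking. So every step takes constant time. The delay is $O(2^r)$, and the schedule has period $2^r$.

Finally, all $r$ packets fit in a single register of $d$ slots. We store the stage-$i$ packet shifted by $2\cdot4^{i-1}$ slots. It then uses only slots whose index, written in base $4$, has its lowest digit larger than $1$ in position $i-1$. These sets of slots are disjoint for different $i$.
\end{proof}

\section{Small and Large Counts}\label{sec:ranges}

\subsection{Chains of Counters}

\begin{definition}
A \emph{counter} with floor $\theta^-$ and threshold $\theta$ uses $O(K)$ bits, constant update time, and $O(w)$ query time, and it can raise a flag once. Let $F$ be the number of distinct keys it has been given. On any fixed stream, whp:
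\begin{enumerate}
\item[(i)] the flag is not raised while $F<\theta/2$, and it is raised by the time $F$ reaches $2\theta$;
\item[(ii)] until the flag is raised, every query with $F\ge\theta^-$ returns $(1\pm O(\eps))F$.
\end{enumerate}
\end{definition}

Let $\mathcal C_0,\dots,\mathcal C_m$ be counters with thresholds $\theta_i\ge\theta_{i-1}/\eps$. Suppose that for $i\ge1$, the counter $\mathcal C_i$ has floor at most $\theta_{i-1}/4$ and can be started in constant time. Their \emph{chain} starts $\mathcal C_0$ and $\mathcal C_1$ at the beginning of the stream. When $\mathcal C_i$ raises its flag, it is discarded and $\mathcal C_{i+2}$ is started. Queries go to the older of the running counters.

\begin{lemma}\label{lem:chain}
Whp each $\mathcal C_i$ raises its flag when $\theta_i/2\le F_0\le3\theta_i$, if the stream gets that far. The chain returns $(1\pm O(\eps))F_0$ from the time $F_0$ reaches the floor of $\mathcal C_0$ until the last flag.
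\end{lemma}
\begin{proof}
By a union bound, we may assume that each counter works for each of its at most $n^c$ possible starting times. By induction, $\mathcal C_i$ misses at most $3\theta_{i-2}$ keys, and none if $i\le1$. So it raises its flag when $\theta_i/2\le F_0\le2\theta_i+3\theta_{i-2}\le3\theta_i$. In particular, the flags are raised in order.

While $\mathcal C_i$ answers queries, for $i\ge1$, we have $F_0\ge\theta_{i-1}/2$. It has therefore missed at most $6\eps F_0$ keys, and it has seen at least $\theta_{i-1}/4$ keys.
\end{proof}

\subsection{Small Counts}

\begin{lemma}\label{lem:small}
There is a chain whose first floor is $0$ and whose last threshold is
\[\theta_{\mathrm{small}}=\begin{cases}\Theta(4^{r^*}/\eps^2)=\Theta(K/\log K)&\text{if }\eps\ge w^{-2},\\ \eps^{-2}&\text{if }\eps<w^{-2}.\end{cases}\]
\end{lemma}
\begin{proof}
\emph{Case $\eps\ge w^{-2}$.} Let $\Delta\in[1/\eps,4/\eps)$ be a power of $4$. Choose $2\le r_1<\dots<r_m=r^*$ with $4^{r_{i+1}}=\Delta4^{r_i}$ and $4^{r_1}<16\Delta$. Put $\theta_i=4^{r_i}\Delta^2$ for $i\ge1$, and $\theta_0=\theta_1/\Delta$.

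The counter $\mathcal C_0$ keeps the keys themselves in a fusion tree, and raises its flag when it has $\theta_0<16\Delta^2=O(w^4)$ of them. For $i\ge1$ and $r=r_i$, the counter $\mathcal C_i$ keeps the set of emitted fingerprints $\varphi_r(x)$. It reports the size of this set, and raises its flag at size $\theta_i$. Collisions and delay cause an error of $O(4^r)$, by Theorem~\ref{thm:finger}. This is $O(\eps\theta_{i-1})$, as required.

The set is stored in sorted order, cut into leaves of at most $2\cdot4^r$ fingerprints. A full leaf is split in half. A leaf takes $O(4^r\ell_r)=O(w)$ bits, so it can be searched, updated, and split in constant time with parallel comparisons and shifts. There are $O(\Delta^2)$ leaves, and we index them by a fusion tree. The space is $O(\Delta^2w)=O(K)$.

\emph{Case $\eps<w^{-2}$.} We use one exact counter with threshold $\theta=\eps^{-2}>w^4$. Each key waits in a buffer of $O(\sqrt w)$ words until $\varphi_{r^*}(x)$ is emitted. A table of the $2^{r^*}$ delays tells us which key a fingerprint belongs to.

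The fingerprints have $O(\log K)=O(\log\theta)$ bits. A rotated trie maps each of them to the position, in an array, of the first key that had it. Any other key with the same fingerprint goes to a fusion tree. By Theorem~\ref{thm:finger}(a), whp there are $O(w)$ such keys. Each trie operation fails with probability $O(2^{-w^2})$. The space is $O(\theta)$ words, which is $O(K)$ bits. A query first drains the pipeline with $O(\sqrt w)$ blanks.
\end{proof}

\subsection{Large Counts}

Here we split the randomness in the same way as before. Once the fingerprints are fixed, everything that follows consists of independent parts, which we call \emph{lanes}. Each lane runs a slow counter on a sparse sample. The slow counter is essentially that of B{\l}asiok~\cite{Bla20}. We also need a bound on its scratch space, so we prove the following in Appendix~\ref{app:slow}.

\begin{lemma}\label{lem:slow}
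For $\ell\ge\log(1/\eps)$ there is a randomized Turing machine with $O(\ell/\eps^2)$ tape cells that processes each key from $[2^\ell]$ in time $\poly(\ell/\eps)$, including any initialization. At any fixed point of a fixed stream with $F$ distinct keys, with probability $1-2^{-\ell}$, it holds an estimate $F\pm O(\eps)(F+\eps^{-2})$.

Consequently, one call can be run as a straight-line Boolean program with $O(\ell/\eps^2)$ one-bit registers and at most $(\ell/\eps)^{c_0}$ instructions, each generated in constant time.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $2\le r\le r^*$. Suppose that $\max\{\eps^{-2},(\ell_r/\eps)^{c_0}\}\le T\le q_r^{1/500}$ and $\log T=\Omega(\log q_r)$. Then there is a counter with threshold $\theta=q_r^{1/10}$ and floor $\max\{T^8,4^r/\eps\}$ that can be started in constant time.
\end{lemma}
\begin{proof}
\emph{Construction.} Let $\rho\in(T^{-2}/2,T^{-2}]$ be a power of two. We use $G=\lceil Cw/\log T\rceil$ independent lanes. Each lane has three parts:
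\begin{itemize}
\item a multiply-add-shift function that selects each fingerprint $\varphi_r(x)$ with probability $\rho$;
\item a buffer for one fingerprint;
\item a slow counter with $\ell=\ell_r$.
\end{itemize}
Time is divided into windows of $T$ steps. A lane buffers the first fingerprint it selects in a window, and ignores the others. During the next window, it passes the buffered fingerprint to its slow counter. The lane's estimate is that of the slow counter divided by $\rho$.

A query returns the median of the last completed estimates. The flag is raised when most of them are at least $\theta$.

\emph{Time and space.} Give each lane a field of $O(\ell_r)$ bits. Since $\ell_r=O(\log T)$, all $G$ fields fit in $O(w)$ bits. One multiplication of the fingerprint by the packed multipliers, and one addition, evaluate all the selection functions. Parallel comparisons and masks then fill the buffers.

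The registers of the slow counters are spread over $O(\eps^{-2})$ such packed integers, for a total of $O(K)$ bits. All lanes execute the same straight-line program, so one instruction is carried out for all of them by $O(1)$ shifts and masks. This is the technique known as bit-slicing. The program has at most $T$ instructions, and we execute one per step. The majority test is a parallel comparison and a count.

To start the counter, we draw $O(1)$ random words and clear the buffers. The slow counters initialize themselves in their first call.

\emph{Accuracy.} Fix the fingerprints and the end of a window. Let $Z$ be the set of fingerprints emitted up to then, and put $m=\max\{|Z|,T^8\}$. A lane can go wrong in three ways.
\begin{enumerate}
\item It selects a number of elements of $Z$ that differs from $\rho|Z|$ by more than $\eps\rho m$. By Chebyshev's inequality, this has probability at most $1/(\eps^2\rho m)\le T^{-1/2}$.
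\item More than $\eps\rho m$ selected elements never reach the slow counter. Such an element is selected together with a different element of the window where it first appears. By pairwise independence, the expected number of them is at most $|Z|\cdot T\rho^2\le\rho m/T$. By Markov's inequality, this case has probability at most $1/(\eps T)\le T^{-1/2}$.
\item The slow counter errs. Its input does not depend on its own coins, so this has probability at most $2^{-\ell_r}\le T^{-1/2}$.
\end{enumerate}
Otherwise the lane's estimate is $|Z|\pm O(\eps m)$. The lanes are independent, so half of them go wrong with probability at most
\[2^G(3T^{-1/2})^{G/2}\le T^{-G/5}\le2^{-Cw/5}.\]

Let $Z$ now correspond to the last completed estimates. By Theorem~\ref{thm:finger}, whp $F-O(4^r+T)\le|Z|\le F$ as long as $F\le2\theta$. This gives (ii). It also gives (i), because $T^8+4^r=o(\theta)$.
\end{proof}

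\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\paragraph{The Large Chain.}
Apply Lemma~\ref{lem:large} for $r=r^*,r^*-1,\dots,2$, with threshold $\theta_r=q_r^{1/10}$ and window $T_r=q_r^{1/500}$. The hypotheses hold because $T_r\ge K^{2c_0}$ and $\ell_r/\eps=O(K)$.

We make one exception. If $\eps>w^{-\gamma}$, we take $T_{r^*}=w^{1/20}$. Then $K\le w^2$, so $\log q_{r^*}$ and $\ell_{r^*}$ are $O(\log w)$. Also $\eps^{-2}\le\eps^{-c_0}\le w^{1/40}$. So the hypotheses hold here too.

We have $\theta_{r-1}=\theta_r^4\ge\theta_r/\eps$. For $r<r^*$, the floor $\max\{q_r^{8/500},4^r/\eps\}$ is below $\theta_{r+1}/4=q_r^{1/40}/4$. So these counters form a chain. Its last flag is never raised, because $\theta_2=q^{1/160}>2n$.

We round the thresholds and windows to powers of two, and tabulate their logarithms at set-up in $O(\log^2w)$ bits. All the inequalities above leave room for this.

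\paragraph{Combining the Ranges.}
From the start of the stream we run the small chain of Lemma~\ref{lem:small} and the large chain. In the high-accuracy case, we also run the sketch of Corollary~\ref{cor:middle} until the large chain raises its first flag. The small chain answers all queries until its last flag. From then on $F_0\ge\theta_{\mathrm{small}}/2$, and there are two cases.

Suppose $\eps>w^{-\gamma}$. The first floor of the large chain is $\max\{w^{2/5},4^{r^*}/\eps\}$. This is at most $\theta_{\mathrm{small}}/2$, since $\theta_{\mathrm{small}}=\Theta(4^{r^*}/\eps^2)=\Omega(w/\log w)$. So the large chain answers all remaining queries.

Suppose $\eps\le w^{-\gamma}$. If $\eps\ge w^{-2}$, then \eqref{eq:slack} gives
\[\eps\theta_{\mathrm{small}}/w=\Omega\big(1/(\eps\log K)\big)\ge4K^{\gamma/5}.\]
If $\eps<w^{-2}$, then $K\le\eps^{-5/2}$, and
\[\eps\theta_{\mathrm{small}}/w=1/(\eps w)\ge\eps^{-1/2}\ge K^{1/5}\ge4K^{\gamma/5}.\]
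Either way, $F_0$ has reached the range of Corollary~\ref{cor:middle}. The sketch answers until the first flag of the large chain, which comes while $F_0\le2\theta_{r^*}\le2^J$. After that, the large chain answers.

\paragraph{Resources.}
At most five structures run at any time. Each uses $O(K)=O(\eps^{-2}\log n)$ bits, constant update time, and $O(w)$ query time. Finding $p$, $\xi$, the seeds, and the masks takes $\poly(w)$ time. The remaining set-up takes $O(K)$ time. We have relied on $n^{2c}\poly(w)$ events, each of which holds whp. A union bound, and a rescaling of $\eps$ by a constant, complete the proof.\qed

\appendix
\section{A Slow Counter with Linear Scratch Space}\label{app:slow}

We prove Lemma~\ref{lem:slow}. The sketch comes from~\cite{BJKST02}, and the use of an expander walk for its seeds comes from~\cite{Bla20,Kar23}.

\paragraph{The Algorithm.}
Let $k$ be a power of two and a large constant times $\eps^{-2}$. We run a large constant times $\ell$ repetitions. Each has an $O(\log k)$-independent hash function that assigns every key a bucket in $[k]$ and $\ell$ further bits. The number of leading zeros among these bits is the key's level. The function is a polynomial over a binary field of size $2^{O(\ell)}$, so its seed has $O(\ell\log k)$ bits.

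The seeds are the vertices of a random walk in the Gabber--Galil expander~\cite{GG81}, whose edges are computed by additions. We store only the first vertex and the steps.

All repetitions share a base $j_0$, initially $0$. For each $j\ge j_0$, a repetition keeps the set $B_j$ of buckets hit by keys of level at least $j$. It refuses any insertion that would make $|B_j|$ exceed $100k2^{-(j-j_0)/2}$. Encoded by its gaps, $B_{j_0+i}$ takes $O(k(i+1)2^{-i/2})$ bits, and only $O(\log k)$ of the sets can be nonempty. So a repetition takes $O(k)$ bits.

After each key, we increment $j_0$ for as long as most repetitions have $|B_{j_0}|>k/2$. The estimate is $-2^{j_0}k\ln(1-y/k)$, where $y$ is the median of the sizes $|B_{j_0}|$. Every step runs in polynomial time on $O(\ell/\eps^2)$ cells.

\paragraph{The Analysis.}
Consider a fixed set of at most $2k2^j$ keys, and let $\mu$ be its size times $2^{-j}$. The expected number of its keys of level at least $j$ in any two given buckets is at most $4$. By the Bonferroni inequalities, the probability that one or two given buckets receive no such key is within $k^{-2}$ of its value under full independence. Hence the number of buckets hit has mean $k(1-e^{-\mu/k})\pm O(1)$ and variance $O(k)$. With probability at least $0.99$, it is within $\eps k$ of $k(1-e^{-\mu/k})$.

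Call a seed \emph{good for $j$} if the following two conditions hold.
\begin{enumerate}
\item The estimate above holds for the first $k2^j/4$ distinct keys and for the first $2k2^j$ distinct keys. It also holds for the keys seen up to the given point, if there are at most $2k2^j$ of them.
\item For each $1\le i\le j$, at most $100k2^{-i/2}$ of the first $2k2^{j-i}$ distinct keys have level at least $j$.
\end{enumerate}
By Markov's inequality, the second condition fails with probability at most $\sum_{i\ge1}2^{-i/2}/50<0.05$. So a uniform seed is good with probability at least $0.9$. By the Chernoff bound for expander walks~\cite{Gil98}, with probability $1-2^{-\ell}$, most repetitions are good for each $j\le\ell$.

We show by induction on $j$ that $j_0$ moves past $j$ no later than when $F=2k2^j$. By the induction hypothesis, a key that arrives while $j_0=j-i$, with $i\ge1$, is among the first $2k2^{j-i}$ distinct keys. So a good repetition never refuses an insertion into $B_j$. If $j_0=j$ when $F=2k2^j$, most repetitions therefore have $|B_j|>k/2$, which proves the claim. By the first condition, $j_0$ also does not move past $j$ while $F\le k2^j/4$.

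At the given point we thus have $\mu=F2^{-j_0}\le2k$ and $k2^{j_0}=O(F+k)$. The median $y$ is within $\eps k$ of $k(1-e^{-\mu/k})$. So the estimate has error $O(\eps k2^{j_0})=O(\eps)(F+\eps^{-2})$.

Finally, we simulate each step of the machine by updating every tape cell in turn from its neighbours, with a fresh random bit as an extra input. This gives a straight-line program with $O(1)$ registers per cell and $\poly(\ell/\eps)$ instructions, generated by two nested loops.\qed

\end{document}
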